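\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{When Are Line Zeroes Vortices? Quenches in $^{4}$He and $^{3}$He with Back-Reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karra and Rivers argued from linearised dynamics that a quench produces countable vortices only if $(\tau_Q/\tau_0)(1-T_G/T_c)$ is not large. We include the back-reaction in the self-consistent Gaussian approximation and, with no further approximation, derive a necessary and sufficient condition for the density of line zeroes to be insensitive to the cutoff. It holds uniformly in the coupling and over a wide class of cooling schedules, inside the Ginzburg regime as well as outside it. For a linear ramp, viewed at the scale of a cold vortex, it requires $(\tau_Q/\tau_0)^2(1-T_G/T_c)\ll1$. On larger scales every quench, however slow, opens a window of cutoffs in which vortices are well defined. We find when the window opens, both of its edges, and the density inside and below it.
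\end{abstract}

\maketitle

A system taken through a continuous transition in a finite time orders differently in different places, and topological defects record the mismatch. Kibble proposed this as a source of cosmic strings \cite{kibble}, and Zurek saw that it could be tested in liquid helium \cite{zurek}. Let $\tau_Q$ be the quench time, and $\xi_0$ and $\tau_0$ the microscopic length and time. With mean-field indices the field falls out of equilibrium within $\bar t=\sqrt{\tau_0\tau_Q}$ of the transition, leaving of order $\xi_0^{-2}\sqrt{\tau_0/\tau_Q}$ vortices per unit area. Neutron-heated $^3$He is consistent with this estimate \cite{he3}. Careful pressure quenches of $^4$He have shown no vortices attributable to the transition \cite{he4}.

Karra and Rivers \cite{KR} traced the difference to thermal fluctuations. They counted the line zeroes of the field smoothed on a scale $l$, and accepted them as vortices only if their density $n$ is insensitive to $l$ at $l=\xi_0$. By evolving the free field until it reached its cold equilibrium amplitude they obtained the condition
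\begin{equation}
(\tau_Q/\tau_0)(1-T_G/T_c)<C\pi^4,\qquad C\approx1,
\label{old}
\end{equation}
where $T_G$ is the Ginzburg temperature. Rivers \cite{rivers} then introduced a self-consistent mass. Treating it approximately, he split the correlator into thermal and long-wavelength parts and found $n\approx\tau_0/8\pi\xi_0^2t$ at time $t$ after the transition, when the thermal part is negligible. He retained (\ref{old}), and left open whether its failure removes vortices or only delays them.

Other work has clarified the two extremes. For weak fluctuations, saturation comes logarithmically later than $\bar t$ and the density is reduced accordingly \cite{lythe,chesler}. For asymptotically slow quenches, critical scaling joins on to ordinary coarsening \cite{biroli}, and the scaling functions have been computed at large $N$ \cite{chandran}. Simulations indicate that time spent in the Ginzburg regime does not erase vortices \cite{bettencourt}. To our knowledge the test of Ref.~\cite{KR} has not been decided in any treatment that controls the back-reaction across both regimes.

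In this note we decide it for the self-consistent theory, at all times, cutoffs and couplings. The results are Eqs.~(\ref{density}) and (\ref{window}). They show that, in this theory, (\ref{old}) is neither sufficient for an unambiguous count at $l=\xi_0$ nor necessary for one at larger $l$.

We take the free energy
\[
F=\int d^3x\Big(\frac{\hbar^2}{2m}|\nabla\phi|^2+\alpha_0\epsilon(t)|\phi|^2+\frac{\beta}{4}|\phi|^4\Big),
\]
with $\phi=(\phi_1+i\phi_2)/\sqrt2$, relaxational dynamics, and white noise at temperature $T_c$. We set $\xi_0=\tau_0=1$ and measure $\phi^2$ in units of $k_BT_c/\alpha_0\xi_0^3$. The one coupling left is
\[
u=\frac{\beta k_BT_c}{\alpha_0^2\xi_0^3}=\sqrt{1-T_G/T_c}>0,
\]
where $T_G$ is defined as in \cite{KR}. The Hartree replacement $\frac14u\phi_b\phi_b\phi_a\to u\langle\phi_1^2\rangle\phi_a$ gives
\begin{equation}
\begin{split}
\dot\phi_a&=[\nabla^2-\mu(t)]\phi_a+\eta_a,\\
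\mu(t)&=\epsilon(t)+u\int\frac{d^3k}{(2\pi)^3}\Big[G(k,t)-\frac1{k^2}\Big].
\end{split}
\label{model}
\end{equation}
The power spectrum of each component obeys $\dot G=2-2(k^2+\mu)G$, and the subtraction puts the equilibrium transition at $\epsilon=0$. Equations of this form are exact for the $O(N)$ model at $N=\infty$ \cite{bray}. All our results are statements about (\ref{model}).

It is convenient to write
\[
b=\frac{u}{2(2\pi)^{3/2}},\quad \kappa=2\sqrt\pi\,b,\quad \omega(q)=q+\kappa\sqrt q .
\]
The equation of state above the transition is then $2\epsilon=\omega(2\mu)$. The second term of $\omega$ dominates in the Ginzburg regime.

The schedule $\epsilon(t)$ may be any continuous non-increasing function with the following properties. It equals a constant $\epsilon_0>0$ at early times, when the system is in equilibrium. It vanishes at $t=0$, and for $t>0$ the mean cooling rate $|\epsilon(t)|/t$ is positive and non-increasing. Lastly, $\epsilon(-t_*)\ge|\epsilon(t_*)|$, where the freeze-out time $t_*>0$ is the unique solution of
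\begin{equation}
|\epsilon(t_*)|=2\omega(1/t_*).
\label{tstar}
\end{equation}
The ramp of \cite{KR}, on which $\epsilon=-t/\tau_Q$ runs from $\epsilon_0$ to $-1$, qualifies whenever it starts before $-t_*$.

As is usual for large-$N$ dynamics \cite{bray,GL}, we introduce $g(t)\propto\exp(2\int^t\mu)$. Then
\begin{equation}
G(k,t)=\frac{2}{g(t)}\int_0^\infty dv\,g(t-v)\,e^{-2k^2v},
\label{G}
\end{equation}
so $g(s)$ is the weight with which the field remembers noise from time $s$. We insert (\ref{G}) and $k^{-2}=2\int_0^\infty dv\,e^{-2k^2v}$ in (\ref{model}), integrate over ${\bf k}$, and integrate by parts in $v$. The result is linear in $g$:
\begin{equation}
\dot g(t)+2b\int_{-\infty}^t\frac{\dot g(s)\,ds}{\sqrt{t-s}}=2\epsilon(t)g(t).
\label{lin}
\end{equation}
The left side acts on $e^{qt}$ as multiplication by $\omega(q)$. At early times $g\propto e^{q_0t}$, with $\omega(q_0)=2\epsilon_0$. Given this history, (\ref{lin}) is a Volterra equation of the second kind for $\dot g$, with a locally integrable kernel, and has a unique continuous solution for all $t$.

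We need two integrated forms of (\ref{lin}). The first is
\begin{equation}
g(t)+I(t)=2\int_{-\infty}^t\!\epsilon g,\quad I(t)=2b\int_{-\infty}^t\frac{g(s)\,ds}{\sqrt{t-s}}.
\label{abel}
\end{equation}
The second, valid for every $\gamma\ge0$, is
\begin{equation}
g(t)=2\int_{-\infty}^t ds\,U_\gamma(t-s)\,[\epsilon(s)+\gamma]\,g(s),
\label{res}
\end{equation}
where $U_\gamma$ has Laplace transform $1/[\omega(q)+2\gamma]$. This transform has no poles off the negative axis, and its discontinuity across that axis gives
\begin{equation}
U_\gamma(v)=\frac1\pi\int_0^\infty\frac{\kappa\sqrt x\;e^{-xv}\,dx}{(2\gamma-x)^2+\kappa^2x}.
\label{U}
\end{equation}
Thus $U_\gamma$ is positive and decreasing, and $U_\gamma(0)=1$ because the transform behaves as $1/q$ at large $q$. To obtain (\ref{res}) for $\gamma>0$, add $2\gamma g$ to both sides of (\ref{lin}), cut $g$ off smoothly after time $t$, and Fourier transform. The case $\gamma=0$ follows by dominated convergence.

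With $\gamma>-\epsilon(t)$, Eq.~(\ref{res}) shows that $g$ cannot have a first zero at $t$. Hence $g>0$, and $\mu=\dot g/2g$ solves (\ref{model}) for all time.

Following \cite{KR}, we smooth the field by multiplying $G(k,t)$ by $e^{-k^2l^2}$. With $z=l^2/2$, the correlation function becomes
\begin{equation}
G_l(r,t)=\frac{2}{g(t)}\int_0^\infty dv\,\frac{g(t-v)\,e^{-r^2/8(v+z)}}{[8\pi(v+z)]^{3/2}}.
\label{Gr}
\end{equation}
For a smooth isotropic Gaussian field the mean number of line zeroes crossing unit area is $n=-G_l''(0,t)/2\pi G_l(0,t)$ \cite{halperin}. Therefore
\begin{equation}
n=\frac{M_{5/2}}{8\pi M_{3/2}},\qquad M_j=\int_0^\infty\frac{g(t-v)\,dv}{(v+z)^j}.
\label{n}
\end{equation}
The test of Karra and Rivers is that
\[
S:=-\frac{\partial\ln n}{\partial\ln l}=z\Big(5\frac{M_{7/2}}{M_{5/2}}-3\frac{M_{5/2}}{M_{3/2}}\Big)
\]
be small. Since $M_{5/2}^2\le M_{3/2}M_{7/2}$,
\begin{equation}
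2R\le S\le5R,\qquad R:=zM_{7/2}/M_{5/2}.
\label{R}
\end{equation}

We first show that no cutoff passes this test until $t\gg t_*$. Let $\tilde g=2U_0*(\epsilon_+g)$, where $\epsilon_+=\max(\epsilon,0)$ and $*$ denotes convolution. This is a positive superposition of translates of $U_0$. A single translate, put in place of $g$ in (\ref{n}), gives $M_j=\int_0^w dv\,U_0(w-v)(v+z)^{-j}$ for some $w>0$. Setting $x=y/v$ in (\ref{U}) shows that $\sqrt v\,U_0(v)$ increases, so
\[
U_0(w)\le U_0(w-v)\le U_0(w)\sqrt{w/(w-v)}.
\]
The square root increases with $v$ and has mean $2$ on $[0,w]$, whereas $(v+z)^{-5/2}$ decreases. Chebyshev's integral inequality then gives
\[
R\ge\frac{z\int_0^w(v+z)^{-7/2}dv}{2\int_0^w(v+z)^{-5/2}dv}\ge\frac3{10},
\]
the middle ratio being least at $w=\infty$. This bound is linear in the $M_j$, so it also holds for $\tilde g$. For $t\le0$ we have $g=\tilde g$ by (\ref{res}), and so $S\ge3/5$.

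For $t>0$ put $\rho=|\epsilon(t)|$. When $0<s\le t$, Eq.~(\ref{res}) with $\gamma=0$ and with $\gamma=2\rho$ gives
\begin{align*}
0\le\tilde g(s)-g(s)&\le2\rho\int_0^s ds'\,U_0(s-s')g(s'),\\
g(s)&\ge2\rho\int_0^s ds'\,U_{2\rho}(s-s')g(s').
\end{align*}
To compare the kernels, write $U_\gamma(v)=\int_0^\infty dy\,e^{-2\gamma y}P_y(v)$. Here $P_y\ge0$ is the shifted one-sided L\'evy density with transform $e^{-y\omega(q)}$. Comparing transforms gives $\int dy\,yP_y=U_0*U_0$, and
\[
(U_0*U_0)(v)\le2U_0(v/2)\int_0^{v/2}\!U_0\le\frac{2\sqrt{2e}\;U_0(v)}{\omega(1/v)}.
\]
By Jensen's inequality, $U_\gamma(v)\ge U_0(v)e^{-10\gamma/\omega(1/v)}$. It follows that $g\le\tilde g\le(1+e^{20\rho/\omega(1/t)})g$ up to time $t$, whence, for every $l$,
\begin{equation}
S\ge\tfrac35\big[1+e^{20|\epsilon(t)|/\omega(1/t)}\big]^{-1}.
\label{early}
\end{equation}
If $t\le Kt_*$ with $K\ge1$, the exponent is at most $40K^2$. Thus $S\to0$ requires $t/t_*\to\infty$.

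To treat those later times we must know where the weight of $g$ lies. The left side of (\ref{abel}) is positive, so $\int_0^\infty|\epsilon|g\le\int_{-\infty}^0\epsilon g<\infty$. Hence $g$ is integrable, and we normalise it to $\int g=1$. Let $L(q)=\int ds\,e^{-qs}g(s)$ for $0\le q<q_0$. Multiplying (\ref{abel}) by $qe^{-qt}$ and integrating, then letting $q\to0$, we obtain the sum rules
\begin{equation}
\omega(q)L(q)=2\int ds\,e^{-qs}\epsilon(s)g(s),\qquad\int\epsilon g=0.
\label{sum}
\end{equation}

As an illustration, extend the linear ramp over all times. The first sum rule becomes $L'=\tau_Q\omega L/2$, so that
\begin{equation}
L(q)=e^{\bar t^{\,2}q^2/4}\,e^{(t_Gq)^{3/2}},\qquad t_G=\Big(\frac{u^2\tau_Q^2}{72\pi^2}\Big)^{1/3}.
\label{exact}
\end{equation}
The first factor gives the Gaussian weight of \cite{KR}. The second, a stable law of index $3/2$, corresponds to the critical scaling limit treated in \cite{chandran}. At any coupling $g$ is the convolution of the two. Equation~(\ref{tstar}) reads $2(\bar t/t_*)^2+6(t_G/t_*)^{3/2}=1$, so $t_*$ lies between one and four times $\max(\bar t,t_G)$.

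For a general schedule we combine the sum rules as
\begin{equation}
\omega(q)L(q)=2\int ds\,(e^{-qs}-1)\epsilon(s)g(s),
\label{sum2}
\end{equation}
in which the integrand is nowhere negative. Take $q=1/t_*$, which is less than $q_0$. For $s\le-t_*$ we have $e^{-qs}-1\ge e^{-qs}/2$ and $\epsilon(s)\ge2\omega(q)$. By (\ref{sum2}), these times supply at most half of $L(q)$. The others supply at most $e$, so $L(1/t_*)<6$. By convexity, $L(1/T)<6$ for all $T\ge t_*$.

Now take $q=1/T$ in (\ref{sum2}), and note that $2|e^{-s/T}-1|>1$ for $|s|\ge T$. This gives
\begin{equation}
\int_{|s|\ge T}|\epsilon|g\le6\,\omega(1/T),\qquad\int_{|s|\ge T}g\le3\sqrt{t_*/T}.
\label{conc}
\end{equation}
The second bound follows from the first because, in that range, $|\epsilon|\ge2\omega(1/t_*)\ge2\sqrt{T/t_*}\,\omega(1/T)$. Whatever the coupling, the field mainly remembers noise from within $O(t_*)$ of the transition.

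The moments $M_j$ also give a large weight to recent noise, so we need the small value of $g(t)$ itself. Consider any sequence along which $t/t_*\to\infty$, with the schedule, $u$ and $l$ all free to vary. We write $A\simeq B$ if $A/B\to1$, and $A\ll B$ if $A/B\to0$. As the sequence is arbitrary, the resulting statements are uniform. We shall prove that
\begin{equation}
\begin{gathered}
g(t)\simeq g_0(t)+g_1(t),\\
g_0(t)=\frac{e^{2\int_0^t\epsilon}}{\int_{-\infty}^\infty ds\,e^{2\int_0^s\epsilon}},\qquad
g_1(t)=\frac{b}{2|\epsilon(t)|\,t^{3/2}}.
\end{gathered}
\label{two}
\end{equation}
The term $g_0$ is that of the free theory, and $g_1$ is the effect of the back-reaction.

Rescaling time preserves the form of (\ref{lin}), with $\epsilon\to t\epsilon$, $b\to b\sqrt t$ and $z\to z/t$. From here until Eq.~(\ref{M}) we therefore set $t=1$. Then $t_*\to0$, and $\rho=|\epsilon(1)|$ satisfies $\rho\gg\omega(1)=1+\kappa$. Our assumptions give $\rho s\le|\epsilon(s)|\le\rho$ on $[0,1]$.

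Three facts will be used repeatedly. First, for fixed $0<\theta\le\frac12$, Eqs.~(\ref{sum}) and (\ref{conc}) give
\begin{equation}
\int_{|s|\ge\theta}\!g\to0,\quad\int_{|s|\ge\theta}\!|\epsilon|g=o(\rho),\quad\int_{|s|<\theta}\!\epsilon g=o(\rho).
\label{small}
\end{equation}
Second, since $\epsilon$ is monotone, $g_0(s\pm\frac12)\le g_0(s)g_0(\pm\frac12)/g_0(0)$ for $\pm s\ge0$. Integrating, and using $\epsilon(-t_*)\ge2/t_*$ on the negative side, we find
\begin{equation}
\tfrac12g_0(1)\le\int_{1/2}^\infty g_0\le e^{-\rho/4},\qquad\int_{-\infty}^{-1/2}g_0\to0.
\label{g0}
\end{equation}
Third, for fixed $v>0$ and $\rho/2\le\gamma\le\rho$,
\begin{equation}
U_\gamma(v)=\frac{b\,[1+o(1)]}{4\gamma^2v^{3/2}}+E,\qquad0\le E\le e^{-\gamma v}.
\label{Uas}
\end{equation}
Here $E$ is the part $x>\gamma$ of (\ref{U}), bounded by means of $U_\gamma(0)=1$. In the part $x<\gamma$ the denominator divided by $4\gamma^2$ is at least $1/4$ and tends to $1$, so dominated convergence gives the first term.

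Choose $\gamma=\rho$ in (\ref{res}). The integrand is non-negative, and keeping only $|s|<\theta$ gives $g(1)\ge2[\rho-o(\rho)]U_\rho(1+\theta)$. Choose instead $\gamma=|\epsilon(1-\theta)|\ge(1-\theta)\rho$. The integrand is now non-positive for $s>1-\theta$, and discarding that range gives
\[
g(1)\le2[\gamma+o(\rho)]U_\gamma(1-\theta)+o(\rho)U_\gamma(\theta).
\]
By (\ref{Uas}), these bounds become
\begin{equation}
\frac{1-o(1)}{(1+\theta)^{3/2}}\,g_1\le g\le\frac{1+o(1)}{(1-\theta)^{5/2}}\,g_1+3\rho e^{-\theta\rho/2},
\label{sand}
\end{equation}
where $g$ and $g_1=b/2\rho$ are evaluated at time $1$.

By passing to subsequences we need consider only two cases. In the first, $be^{\delta\rho}\to\infty$ for every $\delta>0$. Both $g_0(1)$ and the last term of (\ref{sand}) are then $o(g_1)$, and (\ref{two}) follows on letting $\theta\to0$. This case includes every quench that freezes out within the Ginzburg regime.

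In the second case $b\le e^{-\delta\rho}$ for some $\delta>0$. Applying the upper bound (\ref{sand}) at the times $\frac14\le s\le1$ shows that $g=O(e^{-c\rho})$ there, for some $c>0$. At all times $g\le2\int_0^\infty|\epsilon|g=O(\rho)$, by (\ref{abel}), (\ref{sum}) and (\ref{small}). Together with $\int g=1$, this gives $J(s):=I(s)-I(1)=O(b\rho)$ uniformly in $s$. By (\ref{abel}), $f=g+J$ satisfies $\dot f=2\epsilon(f-J)$, so for some constant $A$
\begin{equation}
f(s)=Ag_0(s)-\int_0^s ds'\,\frac{2\epsilon(s')g_0(s)}{g_0(s')}\,J(s').
\label{vc}
\end{equation}
For either sign of $s$, the kernel multiplying $J$ has total absolute weight $1-g_0(s)/g_0(0)\le1$. Thus $g=Ag_0+O(b\rho)$, and integration over $[-1,1]$ shows that $A\to1$.

It remains to evaluate (\ref{vc}) at $s=1$, where $f=g$. The range $s'<\frac12$ contributes $O(b\rho e^{-3\rho/4})=o(b/\rho)$. For $s'\ge\frac12$ we split the integral defining $I$ at time $\frac14$, to get
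\[
J(s')=b\int_{s'}^1dw\int_{-\infty}^{1/4}\frac{g(y)\,dy}{(w-y)^{3/2}}+O(be^{-c\rho}).
\]
By (\ref{small}) the inner integral tends uniformly to $w^{-3/2}$. On setting $s'=1-x/\rho$, the positive measure $2|\epsilon(s')|g_0(1)\,ds'/g_0(s')$ tends to $2e^{-2x}dx$ and is bounded by $2e^{-x}dx$. The last term of (\ref{vc}) is therefore asymptotic to
\[
\frac b\rho\int_0^\infty2xe^{-2x}dx=\frac b{2\rho}.
\]
This completes the proof of (\ref{two}).

We can now evaluate $M_j$ for $j>1$ and $z\le1$. By (\ref{small}), the range $v>\theta$ in (\ref{n}) gives $(1+z)^{-j}+o(1)$. In the range $v<\theta$ we use (\ref{two}) at time $1-v$. The ratio $g_1(1-v)/g_1(1)$ lies between $1$ and $(1-\theta)^{-5/2}$, and $g_1(1)\to0$. Hence $g_1$ contributes
\[
[1+O(\theta)]\,\frac{g_1(1)\,z^{1-j}}{j-1}+o(1).
\]
For $g_0$, the ratio $g_0(1-v)/g_0(1)$ tends to $1$ uniformly on $v<\rho^{-2}$. Dropping $\rho^{-2}<v<\theta$, and then extending the integral of $g_0(1)(v+z)^{-j}$ to infinity, each cost $O(\rho^{2j}e^{-\rho/4})$ by (\ref{g0}). Letting $\theta\to0$, we have
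\begin{equation}
M_j\simeq(1+z)^{-j}+\frac{g(1)\,z^{1-j}}{j-1}.
\label{M}
\end{equation}
It follows that $R\to0$ exactly when $z\to0$ and $g(1)z^{-3/2}\to0$. Cutoffs with $z\ge1$ never pass the test, since $M_{5/2}\le z^{-5/2}$ and $M_{7/2}\ge[1-o(1)](2+z)^{-7/2}$.

We now restore $t$ and define a length $\lambda$ by
\begin{equation}
\lambda^3=\frac{4\sqrt2}{3}\,t^{5/2}g_0(t)+\frac{u\,t}{6\pi^{3/2}|\epsilon(t)|}.
\label{lambda}
\end{equation}
Equations~(\ref{n}), (\ref{two}) and (\ref{M}) give the density of line zeroes, for $t\gg t_*$ and any $l\ll\sqrt t$, as
\begin{equation}
n\simeq\frac1{8\pi t}\;\frac{1+\lambda^3/l^3}{1+3\lambda^3/(2lt)}.
\label{density}
\end{equation}
This interpolates between the purely thermal value $1/12\pi l^2$ and the plateau $1/8\pi t$. With (\ref{R}) and (\ref{early}) we have also shown that, along any sequence of admissible schedules, couplings, times and cutoffs,
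\begin{equation}
S\to0\quad\Longleftrightarrow\quad t\gg t_*\ \text{ and }\ \lambda\ll l\ll\sqrt t .
\label{window}
\end{equation}
Moreover $\lambda\ll\sqrt t$ whenever $t\gg t_*$, because $tg_0(t)$ and $tg_1(t)$ both tend to zero. {\it Every admissible quench therefore opens a window of cutoffs that pass the test}, and in that window $n\simeq1/8\pi t$.

Different cutoffs in the window also see the same circulation. Write $\phi=\chi+\psi$, where $\chi$ is generated by the noise before time $t/2$. Measure lengths in units of $\sqrt t$ and scale out the prefactor of (\ref{Gr}). By (\ref{small}), the covariance of $\chi$ tends to $e^{-r^2/8}$ with all its derivatives, and smoothing on a scale $l\ll\sqrt t$ has a vanishing effect on $\chi$. In the window, $\chi$ accounts for the whole of $M_{3/2}$ and $M_{5/2}$ in the limit. The smoothed $\psi$ and its gradient thus vanish in mean square.

On a fixed smooth closed curve, the one-dimensional Sobolev inequality then shows that the smoothed $\phi$ differs from $\chi$ by an amount that tends to zero uniformly, in probability. The limiting Gaussian field is smooth and has two independent components, so almost surely it has no zero on the curve. With probability tending to one, the winding number of the smoothed $\phi$ is therefore that of $\chi$, which does not involve $l$.

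The field $\chi$ is the condensate. From (\ref{Gr}) and (\ref{two}),
\[
u\langle\chi_1^2\rangle\simeq|\epsilon(t)|\,\frac{g_1(t)}{g_0(t)+g_1(t)},
\]
to be compared with the equilibrium value $|\epsilon(t)|$. Saturation is the moment at which $g_1$ overtakes $g_0$.

Consider now the ramp of \cite{KR}, with $u\le1$ and $t_*\ll\tau_Q\min(\epsilon_0,1)$. During the ramp $g_0\simeq e^{-t^2/\tau_Q}/\sqrt{\pi\tau_Q}$, and the second term of (\ref{lambda}) has the constant value $u\tau_Q/6\pi^{3/2}$. That term can only grow afterwards, while the first term has vanished by $t=\tau_Q$. By (\ref{window}), there is a time at which the test is passed at $l=\xi_0$ if and only if $u\tau_Q\to0$. In physical units this is
\begin{equation}
(\tau_Q/\tau_0)^2\,(1-T_G/T_c)\ll36\pi^3,
\label{new}
\end{equation}
where the constant marks the point at which the second term of (\ref{lambda}) equals $\xi_0^3$.

The extra power of $\tau_Q$ relative to (\ref{old}) has a simple origin. The requirement is $ut\ll|\epsilon(t)|$. Putting $t\sim\bar t$ and $|\epsilon|=1$, as if the field grew freely to its cold amplitude, returns the combination in (\ref{old}). In fact the growth stops at the instantaneous equilibrium amplitude, for which $|\epsilon|=t/\tau_Q$.

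A different combination decides whether freeze-out is mean-field. We have $t_G\ll\bar t$ when $(\tau_Q/\tau_0)(1-T_G/T_c)^2\ll1$. In that case the condensate is half formed at $t=p\bar t$, with plateau density
\begin{equation}
n\simeq\frac{1}{8\pi p\sqrt{\tau_Q}},\qquad\frac{e^{p^2}}{p^{5/2}}\simeq\frac{8\sqrt2\,\pi}{u\,\tau_Q^{1/4}},
\label{p}
\end{equation}
where the large root is meant. This is the density of \cite{KR}, less a factor of $3$ already removed in \cite{rivers}. Here the logarithmic delay of \cite{lythe,chesler} is derived from the back-reaction, together with the constant under the logarithm. In the opposite case $t_G\gg\bar t$, every count that passes the test has $n\ll1/t_G\propto(u\tau_Q)^{-2/3}$. This lies below the mean-field estimate by a power of $\tau_Q$.

For $^4$He we take the values $u\approx1$ and $\tau_Q\approx10^{10}$ used in \cite{KR}. Then $t_G\approx5\bar t$, and $\lambda\approx700\,\xi_0$ after saturation. At $\epsilon=-10^{-2}$, Eq.~(\ref{density}) gives $n\approx0.02\,\xi_0^{-2}$ for $l=\xi_0$, which is almost entirely thermal noise, as Karra and Rivers expected. By then, however, $\sqrt t\approx10^4\xi_0$ and a window has opened. The vortices in it have density about $4\times10^{-10}\xi_0^{-2}$, against the mean-field estimate of $10^{-5}\xi_0^{-2}$. In this model a slow quench does produce well-defined vortices, but few of them, and they appear only on scales much larger than $\xi_0$.

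For $^3$He, modelled by a single complex field with $u\approx10^{-4}$ and $\tau_Q=10^2$--$10^4$, Eq.~(\ref{p}) gives $p\approx3.9$--$3.7$. The vortex spacing is about ten times the freeze-out length $\tau_Q^{1/4}$. At saturation $\lambda\approx(0.08$--$0.4)\,\xi_0$. The test at $l=\xi_0$ is passed, although only narrowly for the slowest of these quenches.

These numbers are evaluations of asymptotic formulae in a simplified model. The model has the critical indices of $N=\infty$ and no second sound, and being Gaussian it has no vortex cores. In the local nonlinear theory the cores sharpen as $|\epsilon|$ grows, and this may smooth the line zeroes at late times even when (\ref{new}) fails. We have proved nothing about that theory. Within the self-consistent theory, in which (\ref{old}) has been argued to hold, the exact criterion is (\ref{window}), and (\ref{density}) gives the density on both sides of its lower edge.

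\end{document}
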